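\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\cx{{\mathcal X}}
\def\cg{{\mathcal G}}
\def\cf{{\mathcal F}}
\def\zz{{\mathbb Z}}
\def\ee{{\mathbb E}}
\def\pp{{\mathbb P}}
\def\ls{\lesssim}
\def\lz{\lambda}
\def\vz{\varphi}
\def\wz{\widetilde}
\def\dm{\,d\mu}
\def\rbmo{{\rm RBMO}(\mu)}
\def\reg{{\rm reg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Products of Functions in ${\rm RBMO}(\mu)$ and $H^1(\mu)$
via Markov Chains over Metric Spaces without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\cx,d)$ be a separable metric space and $\mu$ a Borel measure of at
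most polynomial growth. Neither $\mu$ nor $d$ is assumed to be doubling.
We prove that multiplication on $H^1(\mu)\times\rbmo$ is the sum of two
bounded bilinear operators, with values in $L^1(\mu)$ and in a Hardy space
$H_E$ of logarithmic type. If $\cx$ has finite Hausdorff dimension, this
target is exact modulo $L^1(\mu)$: each of its elements is one product plus
an integrable function. On spaces of homogeneous type, the result contains
the theorem of Fu, Yang and Liang and replaces their weight
$\log(e+d(x_0,x))$ by $\log(e+\mu(B(x_0,1+d(x_0,x))))$. In particular, their
space $H^{\log}(\cx)$ is not optimal in general.
\end{abstract}

\section{Introduction}\label{s1}

Bonami, Iwaniec, Jones and Zinsmeister \cite{bijz} defined the product
$f\times g$ of $f\in H^1(\mathbb R^D)$ and $g\in{\rm BMO}(\mathbb R^D)$ as a
distribution, and split it into an integrable part and a part in a
Hardy--Orlicz space. Bonami, Grellier and Ky \cite{bgk} made the splitting
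bilinear and reduced the second space to $H^{\log}(\mathbb R^D)$.
Converse statements are known for holomorphic functions \cite{bijz,bk} and,
in $\mathbb R^D$, for infinite sums of products \cite{bfgk}.

After the work of Ky \cite{ky} on RD-spaces, Fu, Yang and Liang
\cite[Theorem 1.7]{fyl} proved a conjecture of Bonami and Bernicot.
On an unbounded non-atomic metric space of homogeneous type, they
constructed bounded bilinear operators $\mathscr L$ and $\mathscr H$ from
$H^1_{\rm at}(\cx)\times{\rm BMO}(\cx)$ into $L^1(\cx)$ and $H^{\log}(\cx)$
with $f\times g=\mathscr L(f,g)+\mathscr H(f,g)$. Here $H^{\log}(\cx)$
consists of the distributions whose grand maximal function lies in the
Musielak--Orlicz space $L^{\log}$ associated with
$t/[\log(e+t)+\log(e+d(x_0,x))]$. Later work treats $H^p$ with $p<1$ over
doubling measures \cite{lyy}, and martingales \cite{bjxyz,bxzz}.

Without doubling, the appropriate spaces are Tolsa's $H^1(\mu)$ and $\rbmo$
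\cite{t01}. They were extended to upper doubling, geometrically doubling
metric spaces by Hyt\"onen \cite{h10} and by Hyt\"onen, Yang and Yang
\cite{hyy}. The closest result on their products that we know is due to
Feuto \cite{f}. For measures on $\mathbb R^D$ with $\mu(B(x,r))\le Cr^n$,
he obtained the analogue of \cite{bijz}: the splitting depends on an atomic
decomposition of $f$, and the target is the larger Hardy--Orlicz space.

In this article we remove all doubling assumptions from the theorem of
\cite{fyl}, and we determine the best target.
Throughout, $(\cx,d)$ is a separable metric space and $\mu\ne0$ is a Borel
measure. We fix a \emph{dominating function}, that is, a Borel function
$\lz:\cx\times(0,\infty)\to(0,\infty)$, non-decreasing in the second
variable, such that
\begin{equation}\label{ud}
\mu(B(x,r))\le\lz(x,r)\le C_\lz\lz(x,r/2),\qquad
\lz(x,r)\le C_\lz\lz(y,r)\ \text{ if }d(x,y)\le r.
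\end{equation}
Such a function exists exactly when $\mu(B(x_0,r))$ is finite and grows at
most polynomially as $r\to\infty$. Indeed, one may then take
$\lz(x,r)=2^N\int[1+d(x,y)/r]^{-N}\dm(y)$ with $N$ large.
Bounded spaces and point masses are allowed.

Fix $x_0$ such that $B_0:=B(x_0,1)$ has positive measure, and let
$\varrho(x):=1+d(x_0,x)$ and $\Lambda(x):=\lz(x_0,\varrho(x))$.
For $0\le r\le s\le\infty$, let
$$
K(x;r,s)=K(x;s,r):=\int_{\{y\ne x:\ r\le d(x,y)<s\}}
\frac{d\mu(y)}{\lz(x,d(x,y))}.
$$
Every ball $B$ is open and has a specified center $c_B$ and radius $r_B$.
We write $B\prec S$ if $r_B\le r_S$ and $d(c_B,c_S)\le r_S$, and then put
$K_{B,S}:=1+K(c_B;r_B,r_S)$. The mean of $g$ over $B$ is $m_B(g)$.

\begin{definition}
A function $g$, integrable on balls, belongs to $\rbmo$ if there are
$A\ge0$ and numbers $g_B$ such that, for all balls $B\prec S$,
\begin{equation}\label{rb}
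\int_B|g-g_B|\dm\le A\mu(2B),\qquad |g_B-g_S|\le AK_{B,S}.
\end{equation}
Let $\|g\|_*$ be the infimum of such $A$. We give $\rbmo$ the norm
$\|g\|_+:=\|g\|_*+m_{B_0}(|g|)$. We call $g$ \emph{regular} if one can also
arrange that
\begin{equation}\label{rg}
|g(x)-g_{B(x,r)}|\le A[1+K(x;0,r)]\quad\text{for almost every $x$ and all }r>0,
\end{equation}
and we denote the corresponding infimum by $\|g\|_\reg$.
\end{definition}

If $\cx$ has finite Hausdorff dimension, in particular if it is
geometrically doubling, then every $g\in\rbmo$ is regular and
$\|g\|_\reg\sim\|g\|_*$; see Lemma \ref{lflat}.

\begin{definition}
A \emph{block} is a function $b=a_1+a_2$ with $\int b\dm=0$, where $a_i$ is
bounded and vanishes outside a ball $B_i$, and $B_1,B_2\prec S$ for some ball
$S$. Its \emph{cost} is
$[b]:=\sum_{i=1}^2\|a_i\|_\infty\mu(2B_i)K_{B_i,S}$. The space $H^1(\mu)$
consists of the sums $f=\sum_jb_j$ of blocks with $\sum_j[b_j]<\infty$, and
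$\|f\|_{H^1}$ is the infimum of $\sum_j[b_j]$.
\end{definition}

These are the spaces of \cite{h10,hyy}; using $\prec$ instead of inclusion
changes the norms by bounded factors. If $\mu$ is doubling and
$\lz(x,r)=\mu(B(x,r))$, they are ${\rm BMO}(\cx)$ and $H^1_{\rm at}(\cx)$,
the latter with vanishing integral.

\begin{definition}
Fix $\beta\in(0,1]$ and $\gamma>0$. The space $\cg$ of \emph{test functions}
is normed by the least $C$ such that, whenever $d(y,z)\le\varrho(y)/2$,
$$
|\vz(y)|\le\frac{C}{\varrho(y)^\gamma\Lambda(y)},\qquad
|\vz(y)-\vz(z)|\le\Big[\frac{d(y,z)}{\varrho(y)}\Big]^\beta
\frac{C}{\varrho(y)^\gamma\Lambda(y)}.
$$
For $f\in H^1(\mu)$ and $g\in\rbmo$, the product $f\times g\in\cg^*$ is given
by $\langle f\times g,\vz\rangle:=\langle g\vz,f\rangle$; see Lemma
\ref{lmult}.
\end{definition}

\begin{definition}
A Borel function $\vz$ is \emph{adapted} to the ball $B(c,r)$ if
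$\|\vz\|_1\le1$ and, for all $y$, with $R:=r+d(c,y)$, and all $z$ with
$0<d(y,z)\le R/2$,
$$
|\vz(y)|\le\frac1{\lz(c,R)},\qquad
|\vz(y)-\vz(z)|\le\frac{[1+K(y;d(y,z),R)]^{-3}}{\lz(c,R)}.
$$
For $F\in L^1(\mu)$, the \emph{grand maximal function} $MF(x)$ is the
supremum of $|\int F\vz\dm|$ over all $\vz$ adapted to balls containing $x$.
Put $M^+F:=|F|+MF$. For $F\in\cg^*$, define $M_\cg F$ like $MF$, using only
$\vz\in\cg$.
\end{definition}

Since $K(y;r,s)\ls1+\log(s/r)$, this smoothness condition is weaker than
every H\"older condition. Thus $M$ dominates, up to constants, the grand
maximal functions of \cite{fyl} and \cite{t03} in their respective settings.

\begin{definition}
Let $E$ be the lattice of measurable functions $v$ for which
$$
\|v\|_E:=\inf\{\|u\|_1:\ |v|\le ug\ \text{a.e.},\ u,g\ge0,\
\|g\|_\reg+m_{B_0}(g)\le1\}<\infty.
$$
The \emph{Hardy space} $H_E$ consists of the sums $F=\sum_jF_j$ in $\cg^*$
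such that $F_j\in L^1(\mu)$, $\int F_j\dm=0$ and $\sum_jM^+F_j\in E$. Its
quasi-norm is the infimum of $\|\sum_jM^+F_j\|_E$.
\end{definition}

The unit ball of $\cg$ consists of bounded multiples of functions adapted to
$B_0$. Hence
$\sum_j\|F_j\|_{\cg^*}\ls\operatorname{ess\,inf}_{B_0}\sum_jMF_j
\ls\|\sum_jMF_j\|_E$. So these series always converge, and $H_E$ embeds
continuously into $\cg^*$. Clearly $\|M_\cg F\|_E\le\|F\|_{H_E}$.

Our main result is the following.

\begin{theorem}\label{tA}
Let $(\cx,d)$ be a separable metric space and let $\mu$ satisfy \eqref{ud}.
There are bounded bilinear operators
$$
\mathscr L:H^1(\mu)\times\rbmo\to L^1(\mu),\qquad
\mathscr H:H^1(\mu)\times\rbmo\to H_E
$$
such that $f\times g=\mathscr L(f,g)+\mathscr H(f,g)$ in $\cg^*$ for all
$f\in H^1(\mu)$ and $g\in\rbmo$.
\end{theorem}

\begin{theorem}\label{tB}
Assume also that $\cx$ has finite Hausdorff dimension. Then every $F\in H_E$
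can be written as $F=f\times g+h$, with $g\ge1$, $\|g\|_+\le2$ and
$\|f\|_{H^1}+\|h\|_1\ls\|F\|_{H_E}$. Consequently,
$$
L^1(\mu)+H_E=\{f\times g+h:\ f\in H^1(\mu),\ g\in\rbmo,\ h\in L^1(\mu)\}.
$$
\end{theorem}

Thus, if all products lie in $L^1(\mu)+Y$ for some $Y\subset\cg^*$, then
$L^1(\mu)+Y$ contains $L^1(\mu)+H_E$. To compare $H_E$ with $H^{\log}$, let
$L^\Psi$ be the Musielak--Orlicz space, with its Luxemburg quasi-norm,
associated with
$$
\Psi(x,t):=\frac t{\log(e+t)+\log(e+\Lambda(x))}.
$$

\begin{theorem}\label{tC}
{\rm(i)} Under \eqref{ud}, $E\subset L^\Psi\subset L^{\log}$ continuously.

{\rm(ii)} Let $\mu$ be doubling and $\lz(x,r)=\mu(B(x,r))$. Then $E=L^\Psi$
with equivalent quasi-norms. The grand maximal function $\mathcal M$ of
\cite{fyl} satisfies $\|\mathcal MF\|_{L^\Psi}\ls\|F\|_{H_E}$. In particular,
Theorem \ref{tA} implies \cite[Theorem 1.7]{fyl}.

{\rm(iii)} In the setting of {\rm(ii)}, suppose that $\mu$ is non-atomic and
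$\inf_x\frac{\log(e+\Lambda(x))}{\log(e+d(x_0,x))}=0$. Then some element of
$H^{\log}(\cx)$ does not belong to $L^1(\mu)+H_E$.
\end{theorem}

The proofs use a Markov chain in place of wavelets. At step $k$ the chain
rests or jumps a distance about $2^k$, and the probability of a jump is
comparable to the increment of $K$. Read backwards, the chain turns regular
functions into BMO martingales. The main part of $\mathscr L(f,g)$ is the
predictable covariation of the martingales of $f$ and $g$, projected back to
$\cx$. For Theorem \ref{tB}, we dominate the projected martingale maximal
function by $M^+$ and apply the Hahn--Banach theorem.

Several ingredients come from earlier work. Covariations give the integrable
part of martingale products in \cite{bjxyz,bxzz}. Passing from Markov
operators to reversed martingales is Rota's device \cite{r}, and Lemma
\ref{lmax} is in the spirit of \cite{bgs}. Different, dyadic, martingale
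models for $\rbmo$ on $\mathbb R^D$ appear in \cite{cp,c}. Our use of
doubling balls follows \cite{t01,h10}, and the splitting \eqref{split}
follows \cite{bijz,bgk}.

\begin{remark}
(i) Let $\cx=\bigcup_{j\ge1}[2^{2^j},2^{2^j+1}]\subset\mathbb R$, with mass
$2^j$ spread uniformly on the $j$th interval. This measure is doubling and
$\Lambda(x)\sim\log x$. So Theorem \ref{tC}(iii) applies, and the correct
weight at infinity is $\log\log x$.

(ii) Without doubling one cannot keep the classical atoms and the classical
BMO. Let $\cx$ consist of a point $p$ of mass $1$ and pairs $\{x_j,y_j\}$,
$j\ge1$, of points of mass $8^{-j}$. Let $d(x_j,y_j)=2^{-j-1}$, and put the
$j$th pair at distance $2^{-j}$ from $p$ and from all later pairs. The
function $g$ equal to $4^j$ on the $j$th pair and to $0$ at $p$ has bounded
mean oscillation, and $f=\sum_jj^{-2}8^j(\chi_{\{x_j\}}-\chi_{\{y_j\}})$ is
an absolutely convergent combination of $(1,\infty)$-atoms. Yet
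$\int fg\vz\dm=+\infty$ for the Lipschitz function
$\vz=\sum_j2^{-j}\chi_{\{x_j\}}$.

(iii) Theorem \ref{tB} uses the dimension only through
$\|\cdot\|_\reg\sim\|\cdot\|_*$. We do not determine the best target when this
equivalence fails.
\end{remark}

Section \ref{s2} contains preliminaries, and Section \ref{s3} the estimates
for the chain. Theorem \ref{tA} is proved in Section \ref{s4}, and Theorems
\ref{tB} and \ref{tC} in Section \ref{s5}.

Positive constants $c$, $C$, and those implicit in $\ls$ and $\sim$, may
depend on $(\cx,d,\mu,\lz)$, $x_0$, $\beta$ and $\gamma$. The norm of
$L^p(\mu)$ is $\|\cdot\|_p$, and $\|\nu\|$ is the total variation of a
measure $\nu$. ``Locally'' means ``on bounded sets''. We use freely that
Lipschitz functions of bounded support are dense in $L^1(\mu)$.

\section{Preliminaries}\label{s2}

We begin with standard properties of $K$.

\begin{lemma}\label{lK}
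Let $0<r\le s$.

{\rm(i)} $K(x;r,s)\ls1+\log[\lz(x,s)/\lz(x,r)]\ls1+\log(s/r)$.

{\rm(ii)} If $d(x,y)\ls r$, then $K(y;r,s)\ls1+K(x;r,s)$.

{\rm(iii)} For each ball $B$ there is a least integer $j\ge0$ with
$0<\mu(32^{j+1}B)\le2C_\lz^5\mu(32^jB)$. The ball $\wz B:=32^jB$ satisfies
$K_{B,\wz B}\ls1$.
\end{lemma}

\begin{proof}
The points $y$ with $2^l\le\lz(x,d(x,y))<2^{l+1}$ have total measure at most
$C_\lz2^{l+1}$, so they contribute at most $2C_\lz$ to $K$. This gives (i).
In (ii), the two integrands are comparable at distances larger than a fixed
multiple of $r$, and (i) handles the two ends of the range.
For (iii), let $t_i:=\mu(32^iB)/\lz(c_B,32^ir_B)\le1$. If $i$ fails the
condition, then $t_i\le t_{i+1}/2$. Since $\mu\ne0$, the index $j$ exists,
and $K_{B,\wz B}\ls1+\sum_{i\le j}t_i\ls1$.
\end{proof}

Comparing two balls with a common larger ball, we see that \eqref{rb} implies
\begin{equation}\label{cmp}
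|g_{B(x,r)}-g_{B(y,s)}|\ls A[1+K(x;r,s)]\quad\text{if }r+d(x,y)\ls s.
\end{equation}
Put $e_B:=\chi_{\wz B}/\mu(\wz B)$. A block is \emph{elementary} if
$K_{B_1,S},K_{B_2,S}\le C_0$, where $C_0$ is a constant fixed by the next
proof.

\begin{lemma}\label{lblock}
{\rm(i)} Every block $b$ is a finite sum of elementary blocks of total cost
$\ls[b]$.

{\rm(ii)} If $G$ is locally integrable and $|\int Gb\dm|\le[b]$ for all
elementary blocks $b$, then $\|G\|_*\ls1$.
\end{lemma}

\begin{proof}
If $a$ is bounded and vanishes outside $B$, then $a-(\int a\dm)e_B$ is an
elementary block of cost $\ls\|a\|_\infty\mu(2B)$. If $B\prec S$ and
$T:=B(c_S,\max\{r_{\wz B},r_{\wz S}\})$, then $\wz B,\wz S\prec T$, and
$K_{\wz B,T}+K_{\wz S,T}\ls K_{B,S}$ by Lemma \ref{lK}. So $e_B-e_S$ is a
block of cost $\ls K_{B,S}$. We can join $B$ to $S$ through $\ls K_{B,S}$
balls concentric with $B$, with bounded coefficients between consecutive
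balls. Hence $e_B-e_S$ is a sum of elementary blocks of total cost
$\ls K_{B,S}$. With $\alpha_i:=\int a_i\dm$, assertion (i) follows from
$$
b=\sum_{i=1}^2\big[(a_i-\alpha_ie_{B_i})+\alpha_i(e_{B_i}-e_S)\big].
$$
For (ii), take $G_B:=\int Ge_B\dm$. Testing on $a-(\int a\dm)e_B$ with
$|a|\le\chi_B$, and on $e_B-e_S$, gives \eqref{rb}.
\end{proof}

By \eqref{rb}, every block satisfies $\int|b||G-G_S|\dm\le2A[b]$. So
$\langle G,f\rangle:=\sum_j\int Gb_j\dm$ is a bounded pairing between $\rbmo$
and $H^1(\mu)$. It does not depend on the decomposition of $f$. Indeed,
truncation does not increase $\|G\|_*$, so by dominated convergence the sum
equals $\lim_{N\to\infty}\int fG\min\{1,N/|G|\}\dm$.

\begin{lemma}\label{lmult}
We have $\|g\vz\|_*\le C\|g\|_+\|\vz\|_\cg$, where $C$ depends only on
$C_\lz$, $\beta$, $\gamma$, $\mu(B_0)$ and $\lz(x_0,1)$.
\end{lemma}

\begin{proof}
Let both norms be $1$, and let $b$ be an elementary block with $[b]\le1$. By
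Lemma \ref{lblock}(ii), it suffices to bound $\int bg\vz\dm$. Note that
$\|\vz\|_1+\|\vz\|_\infty\ls1$ and, by \eqref{cmp},
$|g_B|\ls\log(e+\varrho(c_B)+r_B+1/r_B)$. If $r_S\le1/4$, then
$$
\Big|\int bg\vz\dm\Big|\ls1+|g_S|\Big|\int b\vz\dm\Big|
\ls1+|g_S|r_S^\beta\varrho(c_S)^{-\gamma}\ls1.
$$
Let $r_S>1/4$ and write $B_i=B(c_i,r_i)$. As $b$ is elementary,
$|g_{B_i}|\ls\log(e+\varrho(c_i)+r_i)$. It suffices to bound
$|g_{B_i}|\int|a_i\vz|\dm$. If $\varrho\ge r_i/2$ on $B_i$, then
$\varrho(c_i)+r_i\le5\varrho$ there, so $|g_{B_i}\vz|\ls1$ on $B_i$.
Otherwise $B_0\subset B(x_0,r_i/2)\subset2B_i$. Then
$|g_{B_i}|\ls1+K(x_0;1,r_i/2)\ls\mu(2B_i)$, while
$\int|a_i\vz|\dm\ls1/\mu(2B_i)$.
\end{proof}

We call a function $g$, together with numbers $g_B$, \emph{normalized} if it
satisfies \eqref{rb} and \eqref{rg} with $A=1$, except that $\mu(2B)$ is
replaced by $\mu(4B)$. The covering argument in the next proof is the one
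used for the John--Nirenberg inequality in \cite{h10}.

\begin{lemma}\label{lflat}
{\rm(i)} There is a linear map $g\mapsto g^\flat$ on $\rbmo$ with the
following property. If \eqref{rb} holds with $A=1$, then $g^\flat/C$ is
normalized, with the numbers $g_B/C$.

{\rm(ii)} If $\cx$ has finite Hausdorff dimension, then
$\|g\|_\reg\sim\|g\|_*$ on $\rbmo$.
\end{lemma}

\begin{proof}
(i) Let $Z:=\{x:K(x;0,1)<\infty\}$. Put $g^\flat:=g$ outside $Z$. For
$x\in Z$, let $k\le0$ be the largest integer with $K(x;0,2^k)\le1$, and put
$g^\flat(x):=\int ge_{B(x,2^k)}\dm$. This function is measurable, and
$|g^\flat(x)-g_{B(x,2^k)}|\ls1$. Hence \eqref{rg} holds for $g^\flat$ with
$A\ls1$.

For $t\ge0$, let $\kappa(t)\le1$ be the least constant such that
$$
U_{B,t}:=\{x\in B\cap Z:\ |g^\flat(x)-g_B|>t\}
$$
has measure at most $\kappa(t)\mu(4B)$ for every $B$. It remains to show that
$\kappa$ decays exponentially. Let $C_1$ be a large constant, $t\ge2C_1$ and
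$x\in U_{B,t}$. By \eqref{rg} for $g^\flat$, there is a least $j\ge0$ such
that $Q_x:=B(x,2^{-j}r_B)$ satisfies $|g_{Q_x}-g_B|>C_1$. Then
$|g_{Q_x}-g_B|\le C_1+C$. The radius of $\wz{Q_x}$ is less than $r_B$, since
otherwise $K_{Q_x,B}\ls1$, contradicting the choice of $C_1$.

By the $5r$-covering lemma, there are disjoint balls $T_i\subset2B$ among the
$\wz{Q_x}$ such that the balls $5T_i$ cover $U_{B,t}$. For large $C_1$ we have
$|m_{T_i}(g)-g_B|\ge C_1/2$ and $|g_{5T_i}-g_B|\le2C_1$. Therefore
$$
\mu(U_{B,t})\le\kappa(t-2C_1)\sum_i\mu(20T_i)
\ls\frac{\kappa(t-2C_1)}{C_1}\int_{2B}|g-g_B|\dm
\ls\frac{\kappa(t-2C_1)}{C_1}\mu(4B).
$$
Thus $\kappa(t)\le\kappa(t-2C_1)/2$ if $C_1$ is large enough.

(ii) Let $s$ exceed the dimension, and call a ball good if
$0<\mu(5B)\le5^{s+1}\mu(B)$. If $x$ is not the center of arbitrarily small good
balls, then, for some $j$, $\mu(B(x,r))\le r^s$ for all $r<1/j$. For each $j$
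the points with the latter property form a $\mu$-null set, because $\cx$ has
zero $s$-dimensional Hausdorff measure. By the $5r$-covering lemma, the
maximal operator over good balls is of weak type $(1,1)$. Hence, as in
\cite[Section 3]{h10}, $m_B(g)\to g(x)$ for almost every $x$ as good balls
centered at $x$ shrink. For good balls $|m_B(g)-g_B|\ls A$, so \eqref{rb}
implies \eqref{rg} with constant $\ls A$.
\end{proof}

For $x\in\cx$ and $m\in\zz$, let $\mathcal I(x,m)$ be the partition of
$\zz\cap(-\infty,m]$ into the maximal intervals on which
$j\mapsto\lfloor\log_2\lz(x,2^j)\rfloor$ is constant. For such an interval $I$,
put $r_I:=2^{\max I}$. For $B=B(x,r)$, let
$$
W_B(y):=\chi_{\cx\setminus B}(y)\frac{[1+K(x;r,d(x,y))]^{-3}}{\lz(x,d(x,y))}.
$$

\begin{lemma}\label{lsum}
Let $g$ be normalized, $B=B(x,r)$ and $m\in\zz$. Then
\begin{gather}
\sum_{I\in\mathcal I(x,m)}\frac{[1+K(x;r,r_I)]^{-3}}{\lz(x,r_I)}
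\int_{B(x,2r_I)}(1+|g-g_B|)\dm\ls1,\label{sum}\\
\int(1+|g-g_B|)W_B\dm\ls1.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
The term indexed by $I$ is
$\ls[1+K(x;r,r_I)]^{-2}\mu(B(x,8r_I))/\lz(x,r_I)$. Fix an integer $i\ge0$.
Consider finitely many $I$ with $i\le K(x;r,r_I)<i+1$ and with all $r_I$ on
the same side of $r$. Let $s$ and $t$ be their least and greatest radii, so
that $K(x;s,t)\le1$. The numbers $\lz(x,r_I)$ lie in different dyadic
intervals. Summing a geometric series, we get
$$
\sum_I\frac{\mu(B(x,8r_I))}{\lz(x,r_I)}
\ls\int_{B(x,8t)}\frac{d\mu(y)}{\lz(x,\max\{s,d(x,y)\})}
\le1+K(x;s,8t)\ls1.
$$
Summation over $i$ gives \eqref{sum}. If $2^j\le d(x,y)<2^{j+1}$ and $j\in I$,
then $y\in B(x,2r_I)$, $\lz(x,d(x,y))\sim\lz(x,r_I)$ and
$K(x;d(x,y),r_I)\ls1$. So \eqref{tail} follows on letting $m\to\infty$.
\end{proof}

\section{Estimates for a Markov Chain}\label{s3}

In this section we construct the chain and show that normalized functions
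give BMO martingales. For $k\in\zz$, let
$$
J_k(x,y):=\frac1{4C_\lz}
\frac{\chi_{[2^{k-1},2^k)}(d(x,y))}{\lz(x,d(x,y))+\lz(y,d(x,y))},\qquad
\theta_k(x):=\int J_k(x,y)\dm(y),
$$
with $J_k(x,x):=0$. Then $\theta_k\le1/4$ and
$\theta_k(x)\sim K(x;2^{k-1},2^k)$. We also write $J_k$ for the integral
operator with this kernel. The operator
$$
A_ku:=(1-\theta_k)u+J_ku
$$
is a Markov operator, symmetric with respect to $\mu$. Let $\pp_{n,x}$ be the
law of the chain $(X_k)_{k\ge n}$ with $X_n=x$, whose transition from
$X_{k-1}$ to $X_k$ is $A_k$. We say that it \emph{jumps at step $k$} if
$X_k\ne X_{k-1}$. Note that $d(X_n,X_k)\le2^{k+1}-2^{n+1}$.

\begin{lemma}\label{lchain}
Let $x\in\cx$ and $n\le m$.

{\rm(i)} If $d(x,y)\le2^{n+7}$, then
$\ee_{n,y}\sum_{n<k\le m}\theta_k(X_{k-1})\ls1+K(x;2^n,2^m)$.

{\rm(ii)} Let $\nu_n$ be a complex measure carried by $B(x,2^{n+2})$, with
$\nu_n(\cx)=0$, and let $\nu_k:=\nu_{k-1}A_k$ for $k>n$. Then
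$$
\|\nu_m\|\ls e^{-cK(x;2^n,2^m)}\|\nu_n\|,\qquad
\sum_{k>n}[1+K(x;2^n,2^k)]\int\theta_k\,d|\nu_{k-1}|\ls\|\nu_n\|.
$$

{\rm(iii)} Let $D_k:=\chi_{\cx\setminus B(x,2^{k-2})}/\lz(x,2^k)$. If
$d(x,y)\le2^{n+6}$, then
$$
\ee_{n,y}\sum_{k>n}[D_k(X_{k-1})+D_k(X_k)]\ls\frac1{\lz(x,2^n)}.
$$
\end{lemma}

\begin{proof}
(i) Let $p_k:=\ee_{n,y}\theta_k(X_{k-1})$ be the probability of a jump at step
$k$, with $p_k:=0$ for $k\le n$. If there is no jump at steps $k-2$ and $k-1$,
then $d(y,X_{k-1})<2^{k-2}$, so $\theta_k(X_{k-1})\ls K(y;2^{k-2},2^{k+1})$.
Hence
$$
p_k\le CK(y;2^{k-2},2^{k+1})+\tfrac14(p_{k-1}+p_{k-2}).
$$
Sum over $k$, absorb the last term, and use Lemma \ref{lK}.

(ii) We use Doeblin's argument. The measure $\nu_k$ is carried by
$B(x,2^{k+2})$. Let $z$ lie in this ball and let $2^{k+3}\le d(x,y)<2^{k+4}$.
Then $J_j(z,y)\sim1/\lz(x,d(x,y))$ for some $j\in\{k+3,k+4,k+5\}$. Starting
from $z$ at time $k$, the chain may rest, jump to $y$ at step $j$, and rest
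until time $k+5$. Each rest has probability at least $3/4$. So all these
five-step laws dominate one positive measure, independent of $z$, of mass
$cK(x;2^{k+3},2^{k+4})$. Since $\nu_k(\cx)=0$,
$$
\|\nu_{k+5}\|\le\exp[-cK(x;2^{k+3},2^{k+4})]\|\nu_k\|.
$$
The norms $\|\nu_k\|$ are non-increasing. Iteration along the best residue
class modulo $5$ gives the first estimate.

For an integer $i\ge0$, the indices $k>n$ with $i\le K(x;2^n,2^{k-1})<i+1$
form an interval. If it is nonempty and begins at $l$, then by (i) the sum of
$\int\theta_k\,d|\nu_{k-1}|$ over it is
$\ls\|\nu_{l-1}\|\ls e^{-ci}\|\nu_n\|$. The second estimate follows.

(iii) Let $k\ge n+9$. If there is no jump at steps $k-3,\dots,k$, then
$X_k=X_{k-1}=X_{k-4}\in B(x,2^{k-2})$. So the expectation is
$$
\ls\frac1{\lz(x,2^n)}+\sum_{k>n}\frac{p_k}{\lz(x,2^k)}.
$$
On an interval of indices where $\lfloor\log_2\lz(x,2^k)\rfloor$ is constant,
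we have $\sum p_k\ls1$, by the Markov property, (i) and Lemma \ref{lK}(i).
What remains is a geometric series.
\end{proof}

We next start the chain at time $-\infty$. Let $\pi_{n,k}(x,\cdot)$ be the law
of $X_k$ under $\pp_{n,x}$. For $l<n\le k$, Lemma \ref{lchain}(ii), applied to
$\pi_{l,n}(x,\cdot)-\delta_x$, gives
$$
\|\pi_{l,k}(x,\cdot)-\pi_{n,k}(x,\cdot)\|
\ls\min\{1,K(x;0,2^n)\}e^{-cK(x;2^n,2^k)}.
$$
This tends to $0$ as $n\to-\infty$, whether or not $K(x;0,1)$ is finite. So,
for every $x$, there is a limit $\pi_k(x,\cdot)$ in total variation, a
probability measure carried by $B(x,2^{k+1})$. Put
$$
P_k^*\psi(x):=\int\psi(y)\,\pi_k(x,dy),\qquad
P_ku:=\lim_{n\to-\infty}A_k\cdots A_{n+1}u\quad(u\in L^1(\mu)).
$$
The last limit exists in $L^1(\mu)$ by dominated convergence. The operators
$P_k$ and $P_k^*$ are positive and adjoint to each other, and they enlarge
supports by less than $2^{k+1}$. They therefore act on locally integrable
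functions. They preserve constants and integrals, they are contractions on
every $L^p(\mu)$, $p\ge1$, and $P_k=A_kP_{k-1}$. Approximation by Lipschitz
functions shows that $P_ku\to u$ in $L^1(\mu)$ as $k\to-\infty$ if
$u\in L^1(\mu)$, and locally in $L^1(\mu)$ if $u$ is locally integrable.
When $k$ is a time index, we write $u_k:=P_ku$.

Let $\sigma_{j,k}:=\prod_{j<i\le k}(1-\theta_i)$, so that
$\sigma_{j,k}(x)\le e^{-cK(x;2^j,2^k)}$. Iterating $u_k=A_ku_{k-1}$, we obtain
\begin{equation}\label{iter}
u_k=\sigma_{n,k}u_n+\sum_{n<j\le k}\sigma_{j,k}J_ju_{j-1},\qquad
1=\sigma_{n,k}+\sum_{n<j\le k}\sigma_{j,k}\theta_j.
\end{equation}

\begin{lemma}\label{lP}
Let $g$ be normalized, $k\in\zz$ and $\alpha\in\mathbb C$. For almost every $x$,
$$
P_k|g-\alpha|(x)\ls1+|g_{B(x,2^k)}-\alpha|.
$$
\end{lemma}

\begin{proof}
For $I\in\mathcal I(x,k)$, let $\psi_I:=\sum_{j\in I}P_{j-1}^*[J_j(x,\cdot)]$.
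We claim that
$$
\psi_I\ls\chi_{B(x,2r_I)}/\lz(x,r_I).
$$
The $j$th term vanishes outside $B(x,2^{j+1})$. Fix $y$ and a finite partial
sum, and let $n+1$ be its least index whose term is nonzero at $y$. Then
$\pi_n(y,\cdot)$ is carried by $B(x,2^{n+3})$. Since $J_j(x,\cdot)\ls D_j$,
Lemma \ref{lchain}(iii) bounds the partial sum by a constant times
$$
\int\ee_{n,z}\sum_{j>n}D_j(X_{j-1})\,\pi_n(y,dz)
\ls\frac1{\lz(x,2^n)}\sim\frac1{\lz(x,r_I)}.
$$
This proves the claim. Apply \eqref{iter} to $u:=|g-\alpha|$, and let
$n\to-\infty$ along a sequence on which $u_n\to u$ almost everywhere. We get
$$
u_k(x)\ls e^{-cK(x;0,2^k)}u(x)+\sum_{I\in\mathcal I(x,k)}
\frac{e^{-cK(x;r_I,2^k)}}{\lz(x,r_I)}\int_{B(x,2r_I)}u\dm.
$$
Now use $u\le|g-g_{B(x,2^k)}|+|g_{B(x,2^k)}-\alpha|$, \eqref{rg} and
\eqref{sum}.
\end{proof}

For $n<m$, let $\pp:=\int\pp_{n,x}\dm(x)$, a $\sigma$-finite measure on the
paths $(X_n,\dots,X_m)$, and let $\ee$ denote integration against $\pp$. Each
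$X_k$ has distribution $\mu$. By symmetry, the reversed path is Markov, with
transition $A_k$ from $X_k$ to $X_{k-1}$. Thus
$$
\hat u_k:=u_k(X_k),\qquad k=m,m-1,\dots,n,
$$
is a martingale for $\cf_k:=\sigma(X_k,\dots,X_m)$. Martingale inequalities
apply after conditioning on $X_m$.

\begin{corollary}\label{cJN}
Let $g$ be normalized. Then
\begin{gather}
|g_k(x)-g_{k-1}(y)|\ls1\quad\text{for $x,y$ outside a null set with }
d(x,y)<2^k,\label{inc}\\
\ee(|\hat g_n-\hat g_k|\mid\cf_k)\ls1\quad\text{for }n\le k\le m,\label{bmo}\\
\int_{\frac32B}e^{c|g-g_B|}\dm\ls\mu(2B)\quad\text{for every ball }B.\label{jn}
\end{gather}
In particular, $\|g\|_\reg\ls1$.
\end{corollary}

\begin{proof}
If $r_B\sim2^k$, Lemma \ref{lP} and \eqref{cmp} give $P_k|g-g_B|\ls1$ almost
everywhere on $B$. Also $A_k\cdots A_{n+1}|g_n-g_B|\le P_k|g-g_B|$. Using balls
of radius $2^{k+1}$ centered in a countable dense set, we obtain \eqref{inc}
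and \eqref{bmo}. The martingale John--Nirenberg inequality \cite{ga} then
gives $\ee(e^{c|\hat g_n-\hat g_m|}\mid\cf_m)\ls1$.

Given $B$, choose $m$ with $r_B/16<2^m\le r_B/8$. If $X_n\in\frac32B$, then
$X_m\in2B$ and $|\hat g_m-g_B|\ls1$. Hence
$\int_{\frac32B}e^{c|g_n-g_B|}\dm\ls\mu(2B)$. Fatou's lemma gives \eqref{jn}.
\end{proof}

\section{Products of Functions in $H^1(\mu)$ and $\rbmo$}\label{s4}

In this section we prove Theorem \ref{tA}. We start with the maximal function.
If $\vz$ is adapted to a ball containing $x$, then \eqref{ud} gives
\begin{equation}\label{ker}
|\vz(y)|\ls\frac1{\lz(y,d(x,y))}\quad(y\ne x),\qquad
|\vz(z)-\vz(c_B)|\ls W_B(x)\quad(z\in B,\ x\notin2B).
\end{equation}

\begin{lemma}\label{lM}
{\rm(i)} If $F\in L^1(\mu)$ and $|\int F\Phi\dm|\le1$ for all bounded
normalized $\Phi$, then $\|MF\|_1\ls1$.

{\rm(ii)} If $b$ is an elementary block with $[b]\le1$ and $g$ is normalized,
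then $\int(1+|g-g_S|)M^+b\dm\ls1$.
\end{lemma}

\begin{proof}
(i) By the Lindel\"of property, $MF$ is the supremum of countably many
functions $\chi_Q|\int F\vz\dm|$ with $\vz$ adapted to the ball $Q$. The
integral of the maximum of finitely many of them equals $\int F\Phi\dm$, where
$\Phi:=\int\vz_x\dm(x)$. Here $x\mapsto\vz_x$ is measurable, has finitely many
values and bounded support, and $\vz_x$ is adapted to a ball containing $x$.
So $\Phi$ is bounded. It suffices to show that $\Phi/C$ is normalized.

Put $\Phi_B:=\int_{\cx\setminus2B}\vz_x(c_B)\dm(x)$. By $\|\vz_x\|_1\le1$,
\eqref{ker} and \eqref{tail},
$$
\int_B|\Phi-\Phi_B|\dm\le\mu(2B)+C\mu(B)\int W_B\dm\ls\mu(2B).
$$
For $B\prec S$, we split the integrals at $4S$ and get
$$
|\Phi_B-\Phi_S|\ls K(c_B;2r_B,5r_S)+K(c_S;2r_S,4r_S)+\int W_{2S}\dm\ls K_{B,S}.
$$
Finally, since $\mu(\{y\})|\vz_y(y)|\le1$,
$$
|\Phi(y)-\Phi_{B(y,r)}|\le\int_{B(y,2r)}|\vz_x(y)|\dm(x)\ls1+K(y;0,r).
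$$

(ii) We have $Ma_i\le\|a_i\|_\infty$ everywhere. By \eqref{ker} and
$K_{B_i,S}\le C_0$, we have $Ma_i\ls W_{B_i}$ on $4S\setminus\frac32B_i$.
Since $b$ has integral zero and vanishes outside $2S$, we have $Mb\ls W_{2S}$
outside $4S$. Now apply \eqref{jn}, \eqref{tail} and $|g_{B_i}-g_S|\ls1$.
\end{proof}

Let $\Gamma_k(u,v):=A_k(uv)-(A_ku)(A_kv)$. This is a covariance, so
$|\Gamma_k(u,v)|^2\le\Gamma_k(u,\bar u)\Gamma_k(v,\bar v)$ and
$\Gamma_k(u,1)=0$. Moreover,
$$
\Gamma_k(u,v)(x)=\int J_k(x,y)[u(y)-u(x)][v(y)-A_kv(x)]\dm(y).
$$
For normalized $g$ and $u\in L^1(\mu)$, it follows from \eqref{inc} that
\begin{equation}\label{gam}
\|\Gamma_k(u,g_{k-1})\|_1\ls\int\theta_k|u|\dm.
\end{equation}
The next lemma is the main estimate.

\begin{lemma}\label{lmain}
Let $b$ be an elementary block with $[b]\le1$. Let $g$ and $\Phi$ be
normalized, and put $w:=1+|\Phi-\Phi_S|$. Then
$$
\int|b||g-g_S|w\dm+\sum_{k\in\zz}\int|\Gamma_k(b_{k-1},g_{k-1})|\,P_kw\dm\ls1.
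$$
\end{lemma}

\begin{proof}
The first term is bounded by \eqref{jn} and the Cauchy--Schwarz inequality.
Choose $N$ with $r_S\le2^N<2r_S$.

For $k>N$, the function $\Gamma_k(b_{k-1},g_{k-1})$ vanishes outside
$B(c_S,2^{k+2})$. On this ball $P_kw\ls1+K(c_S;2^N,2^k)$, by Lemma \ref{lP}.
So the sum over $k>N$ is bounded, by \eqref{gam} and Lemma \ref{lchain}(ii)
applied to the measure $b_N\,d\mu$.

For $k\le N$ we treat $a_1$ and $a_2$ separately. Write $a$ for $a_i$ and
$B=B(x,r)$ for $B_i$, and choose $m$ with $r/16<2^m\le r/8$. If $m<k\le N$,
then $\Gamma_k(a_{k-1},g_{k-1})$ vanishes outside $B(x,2^{k+4})$. On this ball
$P_kw\ls K_{B,S}\ls1$. By \eqref{gam} and Lemma \ref{lchain}(i), these indices
contribute at most a constant times
$$
\int|a_m(y)|\,\ee_{m,y}\sum_{m<k\le N}\theta_k(X_{k-1})\dm(y)
\ls\|a\|_1K_{B,S}\le1.
$$

If $k\le m$, then $\Gamma_k(a_{k-1},\cdot)$ vanishes outside $\frac54B$. On
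$\frac54B$, the integrand involves only the values of $g$ and $w$ in
$\frac32B$. We may therefore replace $g$ by $g':=(g-g_B)\chi_{\frac32B}$ and
$w$ by $w':=w\chi_{\frac32B}$. Fix $n<m$. The conditional square function of
the martingale $\hat u$ is
$$
s(u)=\Big[\sum_{n<k\le m}\Gamma_k(u_{k-1},\bar u_{k-1})(X_k)\Big]^{1/2}.
$$
For $2\le p<\infty$, it satisfies $\|s(u)\|_{L^p(\pp)}\le C_p\|u\|_p$; see
\cite{ga}. By the inequalities of H\"older and Doob, and by \eqref{jn},
\begin{align*}
\sum_{n<k\le m}\int|\Gamma_k(a_{k-1},g'_{k-1})|\,w'_k\dm
&\le\ee\big[s(a)s(g')\max_kw'_k(X_k)\big]\\
&\ls\|a\|_2\|g'\|_4\|w'\|_4\ls\|a\|_\infty\mu(2B)\le1.
\end{align*}
Letting $n\to-\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
For $f\in H^1(\mu)$ and regular $g$, define
\begin{gather*}
L_0(f,g):=\sum_{k\in\zz}P_k^*\Gamma_k(P_{k-1}f,P_{k-1}g),\qquad
\ell(f,g):=\langle g,f\rangle-\int L_0(f,g)\dm,\\
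L(f,g):=L_0(f,g)+\ell(f,g)e_{B_0}.
\end{gather*}
By \eqref{gam}, each term of the series is continuous in $f\in L^1(\mu)$.
So Lemmas \ref{lblock}(i) and \ref{lmain} show that the series converges
absolutely in $L^1(\mu)$. Thus $L$ is bilinear, $L(f,1)=0$, and
$\|L(f,g)\|_1\ls\|f\|_{H^1}\|g\|_\reg$.

Let $b$ be an elementary block with $[b]\le1$, and let $g$ be normalized. The
function $F:=b(g-g_S)-L(b,g)$ has integral zero. We claim that
\begin{equation}\label{claim}
\|M^+F\|_1\ls1.
\end{equation}
We may assume that $g_S=0$. The integrals of the $\Gamma_k$ telescope:
$$
\sum_{n<k\le m}\int\Gamma_k(b_{k-1},g_{k-1})\dm=\int b_ng_n\dm-\int b_mg_m\dm.
$$
As $n\to-\infty$, the functions $b_n$ are uniformly bounded and vanish outside
a fixed ball, so $\int b_ng_n\dm\to\int bg\dm$. Hence
$\ell(b,g)=\lim_{m\to\infty}\int b_mg_m\dm$. By Lemmas \ref{lchain}(ii) and
\ref{lP}, for large $m$,
$$
\int|b_mg_m|\dm\ls[1+K(c_S;r_S,2^m)]e^{-cK(c_S;r_S,2^m)}.
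$$
Let $\kappa:=K(c_S;r_S,\infty)$, and let $\Phi$ and $w$ be as in Lemma
\ref{lmain}. If $\kappa=\infty$, then $\ell(b,g)=0$. Otherwise
$|\ell(b,g)|\ls(1+\kappa)e^{-c\kappa}$, and $K(x_0;1,\infty)$ is a finite
constant of the space. Comparing $S$ and $B_0$ with a large ball then gives
$\int e_{B_0}w\dm\ls1+\kappa$. In both cases $|\ell(b,g)|\int e_{B_0}w\dm\ls1$.

Lemma \ref{lmain} now yields $\int|F|w\dm\ls1$. Therefore $\|F\|_1\ls1$ and
$|\int F\Phi\dm|=|\int F(\Phi-\Phi_S)\dm|\ls1$. Lemma \ref{lM}(i) proves
\eqref{claim}. Since $bg-L(b,g)=g_Sb+F$, we conclude from Lemma \ref{lM}(ii)
that
\begin{equation}\label{split}
M^+[bg-L(b,g)]\le|g|M^+b+|g-g_S|M^+b+M^+F\le(1+|g|)u
\end{equation}
for some $u\ge0$ with $\|u\|_1\ls1$.

For arbitrary $f\in H^1(\mu)$ and $g\in\rbmo$, define
$$
\mathscr L(f,g):=L(f,g^\flat)+f\,(g-g^\flat),\qquad
\mathscr H(f,g):=f\times g-\mathscr L(f,g).
$$
Both maps are bilinear. Let $\|g\|_+<1$, and write $f=\sum_jb^{(j)}$ with
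elementary blocks of total cost $\ls\|f\|_{H^1}$. By Lemma \ref{lflat}(i) and
\eqref{jn}, we have $\|g^\flat\|_\reg\ls1$ and
$\int_B|g-g^\flat|\dm\ls\mu(2B)$ for all $B$. Hence
$\sum_j\|b^{(j)}(g-g^\flat)\|_1\ls\|f\|_{H^1}$, and $\mathscr L$ is bounded.
By Lemma \ref{lmult}, $f\times g=\sum_jb^{(j)}g$ in $\cg^*$. Therefore
$$
\mathscr H(f,g)=\sum_j\big[b^{(j)}g^\flat-L(b^{(j)},g^\flat)\big].
$$
Each term is integrable and has integral zero. By \eqref{split}, the sum of
their maximal functions $M^+$ is at most $(1+|g^\flat|)u$, where
$\|u\|_1\ls\|f\|_{H^1}$. The function $1+|g^\flat|$ is regular, with bounded
seminorm and bounded mean over $B_0$. So
$\|\mathscr H(f,g)\|_{H_E}\ls\|f\|_{H^1}$.
\end{proof}

\section{Optimality of the Target Space}\label{s5}

In this section we prove Theorems \ref{tB} and \ref{tC}. We first compare the
martingale maximal function with $M$.

\begin{lemma}\label{lmax}
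Let $F\in L^1(\mu)$, $n<m$ and $F^*:=\max_{n\le k\le m}|\hat F_k|$. For almost
every $x$,
$$
\ee_{n,x}F^*\le|F_n(x)|+C\inf_{B(x,2^{n+2})}MF.
$$
\end{lemma}

\begin{proof}
Choose versions with $F_k=A_kF_{k-1}$ everywhere for $n<k\le m$. On each path,
let $t$ be the least index at which the maximum is attained. Let $\tau$ be the
last step in $(n,t]$ with a jump, or $\tau:=n$ if there is none. Since
$X_\tau=\dots=X_t$, formula \eqref{iter} between the times $\tau$ and $t$ gives
$$
F^*=\alpha_nF_n(x)+\sum_{n<k\le m}\big[\alpha_k\chi_{\{X_k\ne X_{k-1}\}}F_k(X_k)
+\alpha_k'J_kF_{k-1}(X_{k-1})\big].
$$
The random coefficients satisfy $\sum_k|\alpha_k|\le1$, $|\alpha_k'|\le1$ and
$\sum_k|\alpha_k'|\theta_k(X_{k-1})\le1$. Let
$q_k:=\ee_{n,x}J_k(X_{k-1},\cdot)$, the density of $X_k$ on the event of a jump
at step $k$. Taking expectations, we obtain
$$
\ee_{n,x}F^*\le|F_n(x)|+\Big|\int F\vz\dm\Big|,\qquad
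\vz:=\sum_{n<k\le m}(P_k^*\xi_k+P_{k-1}^*\zeta_k).
$$
Here $\xi_k$ and $\zeta_k$ are Borel functions with
$\sum_k(\|\xi_k\|_1+\|\zeta_k\|_1)\le2$, which we may choose so that
$|\xi_k|,|\zeta_k|\le q_k$ everywhere. In particular $\|\vz\|_1\le2$. It
remains to show that $\vz/C$ is adapted to $B(x,2^{n+2})$.

Fix $y$, let $R:=2^{n+2}+d(x,y)$, and choose $l$ with $R/32<2^l\le R/16$.
The $k$th term of $\vz$ vanishes outside $B(x,2^{k+2})$. If $d(y,z)\le R/2$,
then $d(x,z)\ge R/2-2^{n+2}$, so only terms with $k>l$ can be nonzero at $z$.
For these $z$ we thus have $\vz(z)=P_l^*\psi(z)$, where
$$
\psi(v):=\ee_{l,v}\sum_{\max\{l,n\}<k\le m}[\xi_k(X_k)+\zeta_k(X_{k-1})].
$$
Only points $v\in B(x,2^{l+6})$ are involved. If two points are at distance at
least $2^{k-1}$, one of them lies outside $B(x,2^{k-2})$. Hence
$q_k\ls D_k+\ee_{n,x}D_k(X_{k-1})$. We apply Lemma \ref{lchain}(iii) to both
terms, using the Markov property at time $\max\{l,n\}$ for the second. This
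gives $|\psi|\ls1/\lz(x,R)$ on $B(x,2^{l+6})$. Therefore
$$
|\vz(y)|\ls\frac1{\lz(x,R)},\qquad
|\vz(y)-\vz(z)|\ls\frac{\|\pi_l(y,\cdot)-\pi_l(z,\cdot)\|}{\lz(x,R)}.
$$
Let $2^{j-1}\le d(y,z)<2^j$. If $j\le l$, then Lemma \ref{lchain}(ii), applied
to $\pi_j(y,\cdot)-\pi_j(z,\cdot)$, bounds the last numerator by
$Ce^{-cK(y;d(y,z),R)}$. If $j>l$, the same bound holds because
$K(y;d(y,z),R)\ls1$. This proves the required smoothness.
\end{proof}

The next proof uses a weighted form of the classical stopping time
decomposition of BMO martingales; compare \cite{gj}.

\begin{lemma}\label{ldual}
Let $g\ge1$ and $|G|\le g$, with $\|g\|_\reg+\|G\|_\reg\le A$. If
$F\in L^1(\mu)$ and $\int F\dm=0$, then
$$
\Big|\int F\,\frac Gg\dm\Big|\le C_A\int\frac{M^+F}g\dm.
$$
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$. Fix $n<m$. Put
$V_k:=(\hat G_k,\hat g_k)$, with the $\ell^1$ norm on pairs, and
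$Q_k:=\hat G_k/\hat g_k$. Since $|\hat G_k|\le\hat g_k$,
\begin{equation}\label{quo}
|Q_j-Q_k|\le|V_j-V_k|/\hat g_j.
\end{equation}
By Corollary \ref{cJN}, there is a constant $C_2$ with $|V_{k-1}-V_k|\le C_2$
and $\ee(|V_n-V_k|\mid\cf_k)\le C_2$.

Let $\tau_0:=m$. Let $\tau_{i+1}$ be the largest $k\in[n,\tau_i)$ with
$|V_k-V_{\tau_i}|>2C_2$, and let $\Omega_i$ be the event that $\tau_i$ is
defined. By Doob's weak inequality,
$\pp(\Omega_{i+1}\mid\cf_{\tau_i})\le1/2$ on $\Omega_i$. The sets
$U_i:=\Omega_i\setminus\Omega_{i+1}$ are disjoint, and
$\hat g_n\le(1+2C_2)\hat g_{\tau_i}$ on $U_i$. By \eqref{quo},
$$
Q_n-Q_m=\sum_{i\ge1}\eta_i\chi_{\Omega_i}+\eta,\qquad
\eta_i:=Q_{\tau_i}-Q_{\tau_{i-1}},\quad
|\eta_i|\le\frac{3C_2}{\hat g_{\tau_i}},\quad|\eta|\le\frac{2C_2}{\hat g_n}.
$$
Conditioning on $\cf_{\tau_i}$, we find
$$
|\ee[\hat F_n\eta_i\chi_{\Omega_i}]|
\le\ee[|\hat F_{\tau_i}\eta_i|\chi_{\Omega_i}]
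\le2\,\ee[|\hat F_{\tau_i}\eta_i|\chi_{U_i}]\ls\ee[\chi_{U_i}F^*/\hat g_n].
$$
Hence $|\ee[\hat F_n(Q_n-Q_m)]|\ls\ee[F^*/\hat g_n]$.

By Lemma \ref{lP}, $G_m$ and $g_m$ have bounded essential oscillation on
$B(x_0,2^{m+2})$. As in \eqref{quo}, there is a number $\alpha$ with
$|\alpha|\le1$ and $|G_m/g_m-\alpha|\ls1/g_m$ almost everywhere on this ball.
Since $\int F_m\dm=0$,
$$
|\ee[\hat F_nQ_m]|=\Big|\int F_m\Big(\frac{G_m}{g_m}-\alpha\Big)\dm\Big|
\ls\int\frac{|F_m|}{g_m}\dm+\int_{\cx\setminus B(x_0,2^{m+1})}|F|\dm.
$$
By Jensen's inequality, the first term on the right is at most
$\ee[F^*/\hat g_n]$. The second tends to $0$ as $m\to\infty$.

Let $v(x):=\inf_{B(x,2^{n+2})}MF$. Then $P_n^*v\le MF$, and
$1/g_n\le P_n(1/g)$ by Jensen's inequality. So Lemma \ref{lmax} gives
$$
\ee[F^*/\hat g_n]\le\int\frac{|F_n|+Cv}{g_n}\dm
\le\int\frac{|F_n|}{g_n}\dm+C\int\frac{MF}g\dm.
$$
Letting $m\to\infty$, we see that $|\int F_nG_n/g_n\dm|$ is at most a constant
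times the right side. Finally let $n\to-\infty$. Then $F_n\to F$ in $L^1(\mu)$,
while $G_n/g_n\to G/g$ and $1/g_n\to1/g$ boundedly and locally in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $0\ne F\in H_E$. Write $F=\sum_jF^{(j)}$ as in the definition of $H_E$,
with $\sum_jM^+F^{(j)}\le ug$ and $\|u\|_1\le2\|F\|_{H_E}$. After adding $1$ to
$g$, we have $g\ge1$, $\|g\|_\reg\le1$ and $\|g\|_+\le2$. Let $Y\subset\cg^*$ be
the image of $H^1(\mu)\oplus_1L^1(\mu)$ under the bounded map
$(f,h)\mapsto f\times g+h$. With the quotient norm, $Y$ is a Banach space,
continuously embedded in $\cg^*$.

Consider a functional of norm one on $Y$. On $L^1(\mu)$ it is given by a
function $\Phi$ with $|\Phi|\le1$. For a block $b$, the product $b\times g$ is
the integrable function $bg$, so $|\int bg\Phi\dm|\le[b]$. By Lemmas
\ref{lblock}(ii) and \ref{lflat}(ii), $G:=g\Phi$ satisfies $\|G\|_\reg\ls1$.
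Lemma \ref{ldual} gives $|\int F^{(j)}\Phi\dm|\ls\int M^+F^{(j)}/g\dm$. By the
Hahn--Banach theorem,
$$
\sum_j\|F^{(j)}\|_Y\ls\sum_j\int\frac{M^+F^{(j)}}g\dm\le2\|F\|_{H_E}.
$$
So the series converges in $Y$, and $\|F\|_Y\ls\|F\|_{H_E}$. This is the first
assertion. The second follows from it and Theorem \ref{tA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
(i) The inclusion $L^\Psi\subset L^{\log}$ holds because $\Lambda$ grows at
most polynomially. Let $u,g\ge0$, $\|u\|_1\le1$ and
$\|g\|_\reg+m_{B_0}(g)\le1$. For $r\ge1$, Lemma \ref{lK}(i) gives
$|g_{B(x_0,r)}|\ls\log(e+\lz(x_0,r))$. By \eqref{jn}, for a small $c>0$,
$$
\int_{B(x_0,r)}e^{cg}\dm\ls[e+\lz(x_0,r)]^2.
$$
Summing over the dyadic ranges of $e+\Lambda$, we get
$\int e^{cg}(e+\Lambda)^{-3}\dm\ls1$. Where
$cg\le4[\log(e+ug)+\log(e+\Lambda)]$, we have $\Psi(\cdot,ug)\le4u/c$.
Elsewhere $ug$ and $e+\Lambda$ are both at most $e^{cg/4}$, so
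$\Psi(\cdot,ug)\le e^{cg}(e+\Lambda)^{-3}$. Thus $\int\Psi(\cdot,ug)\dm\ls1$.
As $\Psi(x,\cdot)$ is increasing and $\Psi(x,st)\ls s^{1/2}\Psi(x,t)$ for
$0<s\le1$, this proves $E\subset L^\Psi$.

(ii) We argue as in \cite{bk}. Let $M_0$ be the Hardy--Littlewood maximal
operator. The Coifman--Rochberg theorem \cite{cr}, whose proof applies to
doubling measures, states that $\|\log M_0h\|_{\rm BMO}\le C$ for
$0\ne h\in L^1(\mu)$. Let $v\ne0$ and suppose that $h:=\Psi(\cdot,|v|)$ has
integral at most $1$. Put
$$
g:=\log(e+M_0h)+\log(e+1/M_0\chi_{B_0}).
$$
The maps $t\mapsto\log(e+e^{\pm t})$ are Lipschitz, so
$\|g\|_\reg\sim\|g\|_{\rm BMO}\ls1$. The weak type $(1,1)$ of $M_0$ gives
$m_{B_0}(g)\ls1$. We have $M_0\chi_{B_0}\sim1/\Lambda$, $h\le M_0h$ almost
everywhere, and $\log(e+|v|)\ls\log(e+h)+\log(e+\Lambda)$. Hence $|v|\ls hg$,
and $\|v\|_E\ls1$.

In this setting $\cg$ is the space $\cg(\beta,\gamma)$ of \cite{fyl}. The
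functions used there to define $\mathcal MF(x)$ are bounded multiples of
functions adapted to balls centered at $x$. So $\mathcal MF\ls M_\cg F$, and the
remaining assertions follow.

(iii) Choose points $x_j$, with $R_j:=d(x_0,x_j)$, such that $R_{j+1}\ge4R_j$,
$\delta_j:=(\log R_j)^{-1/\beta}\le1/8$ and
$$
\sum_j\frac{jN_j}{\log R_j}<\infty,\qquad\text{where }
N_j:=\log(e+\Lambda(x_j))+\log\log R_j.
$$
As $\mu$ is non-atomic, no point is isolated. So there is
$y_j\in B(x_j,\delta_jR_j)$ such that $s_j:=d(x_j,y_j)>0$ and
$B(x_j,\delta_jR_j)\subset B(x_j,2s_j)$. The function
$$
a_j:=\frac{\chi_{B(x_j,s_j/4)}}{\mu(B(x_j,s_j/4))}
-\frac{\chi_{B(y_j,s_j/4)}}{\mu(B(y_j,s_j/4))}
$$
is a bounded multiple of an atom on $B(x_j,2s_j)$. Thus
$\|\mathcal Ma_j\|_1\ls1$. By the H\"older condition on test functions, the
integral of $\mathcal Ma_j$ outside $B(x_j,R_j/2)$ is $\ls\delta_j^\beta$.
Therefore
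$$
\int\frac{\mathcal Ma_j(x)}{\log(e+d(x_0,x))}\dm(x)\ls\frac1{\log R_j}.
$$
Also $\|a_j\|_{\cg^*}\ls R_j^{-\gamma}$. So $F:=\sum_jjN_ja_j$ converges in
$\cg^*$ and belongs to $H^{\log}(\cx)$.

Let $\vz_j:=\min\{1,[2-4d(x_j,\cdot)/s_j]_+\}$. Then
$\langle F,\vz_j\rangle=jN_j$. On the other hand, let $\|g\|_+\le1$. The choice
of $s_j$ gives $K(x_j;s_j,R_j)\ls\log(1/\delta_j)$, and
$K(x_0;1,R_j)\ls\log(e+\Lambda(x_j))$. Hence $m_{B(x_j,s_j)}(|g|)\ls N_j$.
Rescale $d$ and $\mu$ so that $B(x_j,s_j)$ has radius and measure $1$, and apply
Lemma \ref{lmult} with this base ball. We get $\|g\vz_j\|_*\ls N_j$. So
$\langle f\times g+h,\vz_j\rangle=O(N_j)$ for all $f\in H^1(\mu)$, $g\in\rbmo$
and $h\in L^1(\mu)$. By Theorem \ref{tB}, $F$ differs from every element of
$L^1(\mu)+H_E$, already on Lipschitz functions of bounded support.
\end{proof}

\end{document}
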